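\documentclass[pra,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}
\newcommand{\cU}{{\cal U}}

\begin{document}
\title{Exact critical velocity of a microscopic obstacle in a
unitary Fermi superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the critical velocity of a weak or thin cylindrical
obstacle in a unitary Fermi gas, keeping both the nonlinearity and the
quantum pressure of the extended Thomas-Fermi functional. The
stationary flow obeys a Kadomtsev-Petviashvili equation with a point
source. By inverse scattering we reduce this two-dimensional problem
exactly to a quadratic integral equation in one variable. The flow ends
at the radius of convergence $g_c$ of its solution, and
$(1-v_c^2/c_1^2)^{1/2}=16m\cU/(9\pi g_c\hbar^2)$ to leading order in
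the integrated strength $\cU$ of the obstacle. We prove that
$0.127<g_c<0.2$ and estimate $g_c\simeq0.16$.
\end{abstract}

\maketitle

\section{\bf INTRODUCTION}

When the s-wave scattering length of a two-component Fermi gas is
infinite, the density alone fixes the properties of its superfluid
ground state. Quantized vortices have been seen in this unitary Fermi
gas (UFG) \cite{zwierlein}, and its critical velocity has been measured
by moving a laser beam through the cloud \cite{weimer,park}.

Ancilotto, Salasnich and Toigo \cite{ast} simulated the motion of a
small cylinder in the UFG. They found that the drag-free flow breaks
down at $v_c\simeq0.4\,c_1$, where $c_1$ is the speed of sound. They
also obtained the estimate $v_c=c_1/\sqrt5$ by the method of
Ref.~\cite{frisch}, in which one drops the quantum pressure and asks
when the flow first becomes sonic. This hydraulic approximation has
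been carried to higher orders \cite{rica} and extended to penetrable
barriers and general equations of state \cite{huynh}. For a hard
cylinder in the UFG it gives $0.39\,c_1$ \cite{huynh}.

The hydraulic approximation requires an obstacle much wider than the
healing length. For smaller obstacles the two-dimensional critical
velocity is known from numerical work \cite{huepe,pham,kwak}, from
experiments \cite{aladjidi}, and from an energy criterion that fails
when the size approaches the healing length \cite{pinsker}. Linear
response gives $v_c=c_1$ for any weak impurity \cite{astra}. The exact
thresholds known to us that retain both the nonlinearity and the
quantum pressure are one-dimensional \cite{hakim}.

As in Ref.~\cite{ast}, we describe the gas by the extended
Thomas-Fermi (ETF) equations \cite{etf}
\beqa
&&\partial_tn+\nabla\cdot(n{\bf v})=0,\label{hy1}\\
&&m\partial_t{\bf v}+\nabla\Big[\frac{m v^2}{2}+U+\mu(n)
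-\frac{\lambda\hbar^2}{2m}\frac{\nabla^2\sqrt n}{\sqrt n}\Big]=0,
\qquad\label{hy2}
\eeqa
with $\mu=\xi\hbar^2(3\pi^2n)^{2/3}/2m$, $\xi=0.40$ and $\lambda=1/4$.
The obstacle is a repulsive potential $U(x-Vt,y)$.

Here we solve the two-dimensional threshold problem for a weak or thin
obstacle. The main result is the integral equation (\ref{main}), which
fixes the constant in the critical velocity (\ref{vc}). We borrow two
ideas. Near-sonic superflow obeys the Kadomtsev-Petviashvili (KP-I)
equation \cite{jr}, and localized forcing of its lump solutions has
been studied for water waves \cite{berger}. The use of inverse
scattering to close a symmetric boundary problem with a delta-function
source is due to Krajenbrink and Le Doussal \cite{kld}, who applied it
to the Zakharov-Shabat system in a problem of interface growth.

\section{\bf CRITICAL VELOCITY NEAR THE SPEED OF SOUND}

Equations (\ref{hy1}) and (\ref{hy2}) imply
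\beqa
m\partial_t^2n&=&\partial_i\partial_j\Big[mnv_iv_j+p\,\delta_{ij}
-\frac{\lambda\hbar^2}{4m}n\,\partial_i\partial_j\ln n\Big]\nonumber\\
&&+\nabla\cdot(n\nabla U),\label{wave}
\eeqa
where $p(n)$ is the pressure. We write $n=n_0(1-\eta)$ and define
\beq
\epsilon^2=1-\frac{V^2}{c_1^2},\quad
\ell=\frac{\sqrt\lambda\,\hbar}{2mc_1},\quad
\Gamma=1+\frac{d\ln c_1}{d\ln n}.
\eeq
In the UFG, $\Gamma=4/3$. The pressure is
$p\simeq p_0+mc_1^2n_0[-\eta+(\Gamma-1)\eta^2]$.

For a flow that is stationary in the frame of the obstacle, with
$\epsilon\ll1$, the consistent ordering is $\eta\sim\epsilon^2$,
$\partial_x\sim\epsilon/\ell$, $\partial_y\sim\epsilon^2/\ell$.
Equation (\ref{hy1}) then gives $v_x\simeq-V\eta$, and the leading
terms of Eq.~(\ref{wave}) are
\beq
\epsilon^2\eta_{xx}+\eta_{yy}-\ell^2\eta_{xxxx}-\Gamma(\eta^2)_{xx}
=\frac{U_{xx}}{mc_1^2}.
\eeq
An obstacle of width $\sigma\ll\ell/\epsilon$ acts as a point source
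of strength $\cU=\int U\,dx\,dy$. We measure $x$ in units of
$\sqrt3\,\ell/\epsilon$ and $y$ in units of $\sqrt3\,\ell/\epsilon^2$,
and put $\eta=\epsilon^2u/\Gamma$. This gives
\beq
(3u-u_{xx}-3u^2)_{xx}+3u_{yy}=\gamma\,\delta''(x)\delta(y),
\label{kp}
\eeq
with the single parameter
\beq
g\equiv\frac{\gamma}{12\pi}
=\frac{\Gamma m\,\cU}{3\pi\lambda\hbar^2\epsilon}.
\label{gdef}
\eeq

Equation (\ref{kp}) needs no cutoff. It can be written as
\beq
u=\gamma G+3G*u^2,\qquad
\hat G=\frac{k_x^2}{3k_x^2+k_x^4+3k_y^2},
\label{green}
\eeq
and $\|G\|_2^2=1/12\pi$ is finite. Since
$\|G*u^2\|_2\le\|G\|_2\|u\|_2^2$, iteration converges in $L^2$ for
$g<1/12$. The ordering used above fails within a physical distance
$\ell$ of the obstacle. That region holds a fraction $O(\epsilon)$ of
$\int\eta^2$, and it changes the effective value of $\cU$ by a relative
amount of the same order.

Near the origin $G$ is a heat kernel,
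\beq
G\simeq\frac{1}{2\sqrt3}\,\frac{e^{-x^2/4\theta}}{\sqrt{4\pi\theta}},
\qquad\theta=\frac{|y|}{\sqrt3}.
\label{heat}
\eeq
At large distance $G\simeq(6\pi)^{-1}\partial_x^2\ln r$, and therefore
\beq
u\simeq2\nu\,\partial_x^2\ln r,\quad
\nu=g+\frac{P}{4\pi},\quad P=\int u^2\,dx\,dy.
\label{far}
\eeq

We follow the branch of solutions that starts from $u=0$ at $g=0$. It
is even in $x$ and in $y$, so it exerts no drag. As in
Refs.~\cite{hakim,huepe,pham}, the critical velocity is the speed at
which this branch ends by turning back. If this happens at $g=g_c$,
Eq.~(\ref{gdef}) gives
\beq
\sqrt{1-\frac{v_c^2}{c_1^2}}
=\frac{\Gamma}{3\pi\lambda g_c}\,\frac{m\,\cU}{\hbar^2}.
\label{vc}
\eeq
The form of Eq.~(\ref{vc}) follows from scaling. The number $g_c$ is a
property of the fully nonlinear equation (\ref{kp}), which we now solve.

\section{\bf METHODS AND CALCULATIONS}

We replace $\delta(x)$ in Eq.~(\ref{kp}) by an even function $f(x)$ of
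unit area that vanishes for $|x|>d$, and let $d\to0$ at the end. Let
$W=\partial_x^{-1}u_y$. Then $u$ is continuous at $y=0$, while
\beq
W(x,0^\pm)=\pm\gamma f'(x)/6.
\label{wjump}
\eeq
For $y\neq0$, Eq.~(\ref{kp}) is a Boussinesq equation, with the Lax
pair \cite{zakharov,dtt}
\beqa
S&=&i\partial_y+\partial_x^2+u,\\
L&=&4\partial_x^3-3\partial_x+6u\partial_x+3u_x-3iW.
\eeqa
Indeed $[S,L]=3W_y-(u_{xx}+3u^2-3u)_x$, which vanishes there.

For $u=0$ the function $e^{-\kappa x+i\kappa^2y}$ solves $S\psi=0$ and
\beq
L\psi=(3\kappa-4\kappa^3)\psi.
\label{eig}
\eeq
The same eigenvalue belongs to the three exponents $\kappa$,
$\kappa_1$ and $-\kappa_2$, where
\beq
\kappa_{1,2}=\tfrac12\big[\sqrt{3(1-\kappa^2)}\mp\kappa\big].
\eeq
Let $C$ be the hyperbola $\kappa=\cosh(\phi+i\pi/3)$, with $\phi$ real.
In the region $\Omega$ to the right of $C$, $\kappa$ has the largest
real part of the three. In the region $\Omega_0$ between $C$ and $-C$,
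both $\kappa_1$ and $\kappa_2$ lie in $\Omega$. On $C$ itself
$\kappa_1=\bar\kappa$.

By Eq.~(\ref{far}), $u$, $u_x$ and $W$ are integrable in $x$ at fixed
$y$, and their $L^1$ norms tend to zero as $|y|\to\infty$. For $\kappa$
in $\Omega$ or on $C$, with $\kappa\neq1/2$, the usual Volterra
equation then defines a unique solution of Eq.~(\ref{eig}) with
\beq
\psi(x,y;\kappa)\simeq e^{-\kappa x+i\kappa^2y},\qquad x\to+\infty.
\eeq
This Jost function is analytic in $\Omega$. It also satisfies
$S\psi=0$, because $S\psi$ solves Eq.~(\ref{eig}) and is
$o(e^{-\kappa x})$ as $x\to+\infty$.

{\it Absence of reflection.} At the other end, $x\to-\infty$,
\beq
\psi\simeq a\,e^{-\kappa x+i\kappa^2y}
+b\,e^{-\bar\kappa x+i\bar\kappa^2y},
\eeq
where the second term is present only for $\kappa$ on $C$. Since
$S\psi=0$, the coefficients $a$ and $b$ do not depend on $y$ in either
half-plane. As $|y|\to\infty$ the potentials disappear, and
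$\psi\,e^{\kappa x-i\kappa^2y}\to1$ uniformly in $x$. The second
exponential, relative to the first, has modulus
$\exp(2y\,{\rm Im}\,\kappa^2)$. It follows that
\beq
a=1,\qquad b=0\quad{\rm if}\quad y\,{\rm Im}\,\kappa>0.
\label{norefl}
\eeq

{\it Analytic continuation.} Let $L_\pm$ and $\psi_\pm(x;\kappa)$ be
the limits of $L$ and $\psi$ as $y\to0^\pm$. By Eq.~(\ref{wjump}) the
transpose of $L_\pm$ is $-L_\mp$, and the reflection $x\to-x$ changes
the sign of $L_\pm$. Hence, for $\kappa$ in $\Omega_0$, the functions
\beq
\chi_1(x)=\psi_\mp(-x;\kappa_1),\qquad\chi_2(x)=\psi_\mp(x;\kappa_2)
\eeq
both solve $L_\pm^T\chi=(3\kappa-4\kappa^3)\chi$. For a third-order
equation with no second-derivative term, the Wronskian of two solutions
solves the transposed equation. Therefore
\beq
\varphi_\pm(x;\kappa)=\frac{\chi_2\chi_1'-\chi_2'\chi_1}{\kappa_1+\kappa_2}
\eeq
solves Eq.~(\ref{eig}) for $L_\pm$, and it is analytic in $\Omega_0$.

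Now let $\kappa$ approach the half of $C$ on which
$\pm{\rm Im}\,\kappa>0$. There $\kappa_1=\bar\kappa$, and
Eq.~(\ref{norefl}) shows that $\psi_\mp(x;\kappa_1)$ has no reflected
wave. Thus $\chi_1\simeq e^{\kappa_1x}$ and
$\varphi_\pm\simeq e^{(\kappa_1-\kappa_2)x}=e^{-\kappa x}$ as
$x\to+\infty$. By uniqueness $\varphi_\pm=\psi_\pm$ on this half of
$C$. So $\varphi_+$ continues $\psi_+$ across the upper half of $C$,
and $\varphi_-$ continues $\psi_-$ across the lower half. At the origin
\beq
\varphi_\pm(0;\kappa)=
-\frac{\partial_x[\psi_\mp(x;\kappa_1)\psi_\mp(x;\kappa_2)]_{x=0}}
{\kappa_1+\kappa_2}.
\label{phi0}
\eeq
This is even in $\kappa$, since $\kappa\to-\kappa$ exchanges
$\kappa_1$ and $\kappa_2$.

{\it Effect of the source.} We write
\beq
L_\pm=\partial_x(4\partial_x^2+A_\mp)+(A_\pm-3)\partial_x,
\eeq
with $A_\pm=3u(x,0)\pm i\gamma f/2$. By Eqs.~(\ref{green}) and
(\ref{heat}), $u(x,0)$ equals $\gamma f/(2\sqrt3)$ plus terms that are
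at most logarithmic at the origin. The integrals of $|A_\pm|$
therefore stay bounded as $d\to0$. The three quantities $\psi_\pm$,
$\psi_\pm'$ and $4\psi_\pm''+A_\mp\psi_\pm$ obey a first-order system
with these coefficients, so they too stay bounded across the source.

For $x>d$ we have $L_+=L_-$ and $\psi_+=\psi_-$. Hence
$\psi_\pm(0;\kappa)$ have a common limit $Q(\kappa)$ as $d\to0$, and
$Q(\bar\kappa)=\overline{Q(\kappa)}$. Integrating the bounded quantity
$4\psi_\pm''+A_\mp\psi_\pm$ from $0$ to $d$ gives, in the same limit,
\beq
\psi_+'(0;\kappa)-\psi_-'(0;\kappa)=-\frac{i\gamma}{8}\,Q(\kappa).
\eeq
Inserting this in Eq.~(\ref{phi0}) we obtain
\beq
\varphi_+(0;\kappa)-\varphi_-(0;\kappa)
=-\frac{i\gamma}{4}\,\frac{Q(\kappa_1)Q(\kappa_2)}{\kappa_1+\kappa_2}.
\label{jump}
\eeq

{\it The integral equation.} We extend $Q$ by $\varphi_+(0;\kappa)$ in
the first quadrant and by $\varphi_-(0;\kappa)$ in the fourth. It is
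then an analytic function of $\kappa^2$ off the cut $(-\infty,1/4]$.
Because $\varphi_\pm(0;\kappa)$ are even, its discontinuity along the
whole cut is given by Eq.~(\ref{jump}).

Put $\kappa^2=1-3t^2/4$ and $H(t)=Q(\kappa)$. The cut becomes
$t=\pm w$ with $w\ge1$. On it $\kappa_1+\kappa_2=3w/2$, and the points
$\kappa_{1,2}$ correspond to
\beq
t_\pm(w)=\frac w2\pm\sqrt{1-\frac{3w^2}{4}}.
\label{tpm}
\eeq
Equation (\ref{jump}) now reads
\beq
H(w+i0)-H(w-i0)=\frac{2\pi ig}{w}\,H(t_+)H(t_-).
\eeq

For large $\kappa$ the Volterra equation gives
$\psi_\pm(0)=1+O(1/\kappa)$ and $\psi_\pm'(0)=-\kappa+O(1)$. With
Eq.~(\ref{phi0}) this shows that $H\to1$ at infinity.

The behavior at the end of the cut, $\kappa=1/2$, is set by the tail
$u\simeq-2\nu/x^2$. With $\psi=e^{-x/2}\chi$ and $\chi$ slowly varying,
Eq.~(\ref{eig}) reduces to $\chi''=[(\kappa-1/2)^2+\nu/x^2]\chi$. The
decaying solution is $z^{1/2}K_{s+1/2}(z)$, with $z=(\kappa-1/2)x$, so
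\beq
H(t)\propto(1-t)^{-s},\qquad\nu=s(s+1).
\label{sdef}
\eeq

For $0<\nu<2$ this singularity is integrable. Cauchy's formula in the
variable $t^2$ then yields the closed equation
\beq
H(t)=1+2g\int_1^\infty\frac{H(t_+)\,H(t_-)}{w^2-t^2}\,dw.
\label{main}
\eeq
It resembles Chandrasekhar's $H$ equation \cite{chandra}, but the two
factors are evaluated at the points (\ref{tpm}).

As $w\to1$ we have $t_+\simeq2-w$ and $t_-\to0$. We match the singular
parts of the two sides of Eq.~(\ref{main}) using
$\int_0^\infty\tau'^{-s}d\tau'/(\tau+\tau')=\pi\tau^{-s}/\sin\pi s$,
and find
\beq
\sin\pi s=\pi g\,H(0).
\label{sin}
\eeq
Equations (\ref{far}) and (\ref{sdef})--(\ref{sin}) give the far field
of the flow and the integral $P$ to all orders in $g$.

\section{\bf RESULTS AND DISCUSSION}

{\it Positivity.} Let $\rho(w)=H(t_+)H(t_-)$. Equation (\ref{main})
expresses $\rho$ as a quadratic functional of itself, with kernels
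\beq
{\rm Re}\frac{1}{w_1^2-t_\pm^2},\qquad
{\rm Re}\frac{1}{(w_1^2-t_+^2)(w_2^2-t_-^2)},
\eeq
where $w_{1,2}>1$. These kernels are positive. For $w\le2/\sqrt3$ this
holds because $0<t_\pm<1$. For larger $w$ we have $t_-=\bar t_+$ and
$t_+^2=1-w^2/2+iw(3w^2/4-1)^{1/2}$. Each factor $(w_j^2-t_+^2)^{-1}$
then lies in the first quadrant, and the product of one such number
with the conjugate of another has a positive real part.

Iteration from $\rho=0$ therefore produces a series
$H=\sum_nH_n(t)g^n$ with $H_n(0)>0$, and every nonnegative solution
$\rho$ lies above all the iterates. A nonnegative solution with finite
$H(0)$ thus exists if and only if $\sum_nH_n(0)g^n$ converges.

Any such solution satisfies
\beq
\pi g\,H(0)\le1.
\label{hilb}
\eeq
To see this, keep only $w$ close to $1$ in Eq.~(\ref{main}) and use
$H(t_-)\ge H(0)$. The positive function $h(\tau)=H(1-\tau)$ then obeys
\beq
h(\tau)\ge[1-o(1)]\,gH(0)\int_0^{\tau_0}\frac{h(\tau')\,d\tau'}{\tau+\tau'}
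\eeq
on $(0,\tau_0)$, where $o(1)$ refers to $\tau_0\to0$. The kernel
$1/(\tau+\tau')$ has norm $\pi$ on $L^2(0,\tau_0)$ for every $\tau_0$
\cite{hlp}. Schur's test gives Eq.~(\ref{hilb}).

{\it End of the branch.} We now show that $g_c$ is the radius of
convergence $g_*$ of this series,
\beq
1/g_c=\limsup_{n\to\infty}H_n(0)^{1/n}.
\label{gc}
\eeq

First, the branch cannot pass $g_*$. For $w>2/\sqrt3$, $\rho$ is a
squared modulus. For smaller $w$ it can change sign only if $H$
vanishes in $[0,1)$, but $H\ge1$ there as long as $\rho\ge0$. By
continuity $\rho$ stays positive along the branch, so $g\le g_*$. By
Eq.~(\ref{sin}) the branch can leave the range $0<\nu<2$ only at $g=0$.

Second, it does not turn earlier. For small $g$, $H$ is given by the
series. The resulting $s(g)$ is analytic for $g<g_*$, since
Eq.~(\ref{hilb}) is strict there. By analytic continuation the series
gives $P(g)$ along the branch, and $dP/dg$ is finite.

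At a turning point, however, $dP/dg$ must diverge. Let
${\cal M}=G^{-1}-6u$ be the linearized operator. Applying the scaling
$u\to\beta^2u(\beta x,\beta^2y)$ to Eq.~(\ref{kp}) and differentiating
at $\beta=1$ gives
\beq
{\cal M}\,(2+x\partial_x+2y\partial_y)u=\gamma\,\delta(x)\delta(y)-6u.
\label{scal}
\eeq
At a turning point $\partial_gu$ diverges along a zero mode $\zeta$ of
${\cal M}$ with $\zeta(0,0)\neq0$. Equation (\ref{scal}) gives
$6\int u\zeta=\gamma\zeta(0,0)\neq0$, so $dP/dg$ diverges as well. The
first turning point is therefore at $g_*$.

{\it Expansion and a check.} The first two terms of the series are
$H_0=1$ and $H_1=\Lambda(t)/t$, where $\Lambda(t)=\ln[(1+t)/(1-t)]$.
The next coefficient, $H_2(0)$, is the integral of
$2[H_1(t_+)+H_1(t_-)]/w^2$ over $w>1$. A primitive of this function is
\beqa
&&\frac2w\big[2+t_-\Lambda(t_+)+t_+\Lambda(t_-)\big]\nonumber\\
&&\qquad+\,2\big[X(t_+)+X(t_-)+X(1/w)\big],
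\eeqa
where $X(t)=\frac12\int_0^t\Lambda(t')\,dt'/t'$. It equals $4+\pi^2/2$
at $w=1$ and $2\sqrt3\,\pi+\pi^2/3$ at infinity. Hence
\beq
H(0)=1+2g+\Big(2\sqrt3\,\pi-4-\frac{\pi^2}{6}\Big)g^2+\dots,
\label{h0}
\eeq
and Eqs.~(\ref{sdef}) and (\ref{sin}) give
\beq
\nu=g+3g^2+2\sqrt3\,\pi\,g^3+\dots
\label{nuser}
\eeq

This can be checked without scattering theory. Equation (\ref{green})
gives
\beq
P=\frac{\gamma^2}{12\pi}+6\gamma^3\int(G*G)\,G^2+\dots
\eeq
Replace $3k_x^2$ in $\hat G$ by $\alpha k_x^2$, so that
$G*G=-\partial_\alpha G$. The cubic coefficient is then
$-2\partial_\alpha\int G^3$ at $\alpha=3$. By scaling, $\int G^3dx$
equals $1/|y|$ times a function of $\alpha|y|$. By Eq.~(\ref{heat})
this function tends to $1/(96\sqrt3\,\pi)$ at the origin. The cubic
coefficient is thus $1/(72\sqrt3\,\pi)$, and $\nu=g+P/4\pi$ reproduces
all three terms of Eq.~(\ref{nuser}).

{\it Bounds.} At $g=1/5$ the three terms of Eq.~(\ref{h0}) already
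give $\pi gH(0)>1.01$, which violates Eq.~(\ref{hilb}). Including more
terms gives upper bounds that decrease to $g_c$.

For a lower bound put $z=1/w$ and $r=\sqrt{1-z^2}$, and take
$\tilde\rho=1/(\pi gr)$. The integral in Eq.~(\ref{main}) then produces
$\tilde H=1+(1-t^2)^{-1/2}$. Using $1-t_\pm^2=wt_\mp$ and
$t_+t_-=w^2-1$, we find
\beqa
r\,\tilde H(t_+)\tilde H(t_-)&=&r+z\sqrt{1+2r}+z^2\nonumber\\
&\le&\frac13+\frac53r+\frac74(1-r^2)<\frac52,
\eeqa
where we used $z\sqrt{1+2r}\le\frac34z^2+\frac13(1+2r)$. For
$g\le2/5\pi$ all the iterates therefore stay below $\tilde\rho$, and
the series converges. Altogether,
\beq
\frac{2}{5\pi}\le g_c<\frac15.
\label{bounds}
\eeq

{\it Estimate of $g_c$.} At $g=0$, Eq.~(\ref{kp}) also has the lump
solution $u=2\partial_x^2\ln(1+x^2+y^2)$ \cite{manakov}, with $\nu=2$
and $u(0,0)=4$. For the solutions that start from it, Eq.~(\ref{scal})
gives $dP/d\gamma=2({\cal M}^{-1}u)(0,0)=-8/3$, that is,
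$\nu\simeq2-7g$.

We take the returning branch to end on this lump and interpolate by
$g=\nu(2-\nu)/D(\nu)$, with $D$ a polynomial and $D(2)=14$. Matching
one, two or three terms of Eq.~(\ref{nuser}) gives
\beqa
D&=&2+6\nu,\nonumber\\
D&=&2+5\nu+\nu^2/2,\nonumber\\
D&=&2+5\nu+B\nu^2+(1/4-B/2)\nu^3,
\eeqa
with $B=4\sqrt3\,\pi-21$. The corresponding maxima of $g$ are $0.150$,
$0.163$ and $0.161$, all near $\nu=0.55$. We conclude that
$g_c\simeq0.16$. Unlike Eq.~(\ref{bounds}), this value is an estimate
without a controlled error.

{\it Critical velocity.} For the UFG, Eq.~(\ref{vc}) becomes
\beq
\sqrt{1-\frac{v_c^2}{c_1^2}}=\frac{16}{9\pi g_c}\,\frac{m\,\cU}{\hbar^2}
\simeq3.5\,\frac{m\,\cU}{\hbar^2}.
\label{ufg}
\eeq
The ratio $v_c/c_1$ depends neither on the density nor on $\xi$. For a
Bose-Einstein condensate ($\lambda=1$, $\Gamma=3/2$) the coefficient is
$1/(2\pi g_c)\simeq1.0$.

Equation (\ref{ufg}) holds for any fixed localized profile as its
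height $U_0$ tends to zero. In that limit the hydraulic formula of
Ref.~\cite{huynh} predicts a shift of $v_c$ that is linear in $U_0$ and
independent of the width, and linear response \cite{astra} predicts no
shift. Both miss the behavior (\ref{ufg}).

The result also covers a hard cylinder of radius $R\ll\ell$. Close to
it $\sqrt{n/n_0}\simeq\ln(r/R)/\ln(\ell/R)$. Matching this to the
linear response $\eta\simeq\cU\ln(\ell/r)/(2\pi mc_1^2\ell^2)$ gives
$\cU=\pi\lambda\hbar^2/[m\ln(\ell/R)]$. To leading order in the
logarithm,
\beq
\sqrt{1-\frac{v_c^2}{c_1^2}}=\frac{4}{9g_c\ln(\ell/R)}.
\eeq
This is the counterpart, for a very thin cylinder, of the estimate
$c_1/\sqrt5$ of Ref.~\cite{ast}.

The solution gives more than the threshold. The momentum carried by
the fluid, per unit length of the obstacle, is
\beq
m\!\int(n-n_0)v_x\,dx\,dy=\frac{12\pi mn_0c_1\ell^2}{\Gamma^2}\,
\epsilon\,(s^2+s-g).
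\label{mom}
\eeq
Up to the turning point $s\le1/2$. The flow therefore breaks down
while it carries less than $3/8$ of the momentum of a free lump moving
at the same speed. The estimate above puts this fraction near $1/5$.

The scope of these results is as follows. The reduction of the ETF
equations to Eq.~(\ref{kp}) is a leading-order asymptotic expansion.
Equation (\ref{main}) involves no further approximation, and the bounds
(\ref{bounds}) follow from it rigorously. We have located the end of
the symmetric branch and have not examined symmetry-breaking
bifurcations along it. The strong obstacle simulated in Ref.~\cite{ast}
lies outside the range $\epsilon\ll1$, and the drag above threshold is
not calculated here. Pair breaking, which the ETF functional omits, may
also limit the velocity in a real Fermi gas.

\section{\bf CONCLUSIONS}

We have determined the critical velocity of a microscopic obstacle in
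the unitary Fermi gas in a regime where the quantum pressure and the
nonlinearity are equally important. There the two-dimensional flow
problem reduces exactly to the integral equation (\ref{main}). Its
solution gives the far field and the momentum of the drag-free flow at
all speeds up to threshold, and its radius of convergence gives the
critical velocity itself. To our knowledge this is the first exact
solution of a two-dimensional threshold problem for superflow past a
localized obstacle that retains the quantum pressure. The same number
$g_c\simeq0.16$ applies to any superfluid described by
Eqs.~(\ref{hy1}) and (\ref{hy2}) with $\Gamma>0$.

\begin{thebibliography}{99}
\bibitem{zwierlein} M. W. Zwierlein {\it et al.}, Nature {\bf 435},
1047 (2005).
\bibitem{weimer} W. Weimer {\it et al.}, Phys. Rev. Lett. {\bf 114},
095301 (2015).
\bibitem{park} J. W. Park, B. Ko, and Y. Shin, Phys. Rev. Lett.
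{\bf 121}, 225301 (2018).
\bibitem{ast} F. Ancilotto, L. Salasnich, and F. Toigo, Phys. Rev. A
{\bf 87}, 013637 (2013).
\bibitem{frisch} T. Frisch, Y. Pomeau, and S. Rica, Phys. Rev. Lett.
{\bf 69}, 1644 (1992).
\bibitem{rica} S. Rica, Physica D {\bf 148}, 221 (2001).
\bibitem{huynh} J. Huynh, F. H\'ebert, M. Albert, and P.-\'E. Larr\'e,
arXiv:2305.01293.
\bibitem{huepe} C. Huepe and M. E. Brachet, Physica D {\bf 140}, 126
(2000).
\bibitem{pham} C.-T. Pham, C. Nore, and M. E. Brachet, Physica D
{\bf 210}, 203 (2005).
\bibitem{kwak} H. Kwak, J. H. Jung, and Y. Shin, arXiv:2210.04403.
\bibitem{aladjidi} T. Aladjidi {\it et al.}, arXiv:2609.03948.
\bibitem{pinsker} F. Pinsker and N. G. Berloff, arXiv:1401.1517.
\bibitem{astra} G. E. Astrakharchik and L. P. Pitaevskii, Phys. Rev. A
{\bf 70}, 013608 (2004).
\bibitem{hakim} V. Hakim, Phys. Rev. E {\bf 55}, 2835 (1997).
\bibitem{etf} L. Salasnich and F. Toigo, Phys. Rev. A {\bf 78}, 053626
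(2008).
\bibitem{jr} C. A. Jones and P. H. Roberts, J. Phys. A {\bf 15}, 2599
(1982).
\bibitem{berger} K. M. Berger and P. A. Milewski, SIAM J. Appl. Math.
{\bf 61}, 731 (2000).
\bibitem{kld} A. Krajenbrink and P. Le Doussal, Phys. Rev. Lett.
{\bf 127}, 064101 (2021).
\bibitem{zakharov} V. E. Zakharov, Sov. Phys. JETP {\bf 38}, 108 (1974).
\bibitem{dtt} P. Deift, C. Tomei, and E. Trubowitz, Commun. Pure Appl.
Math. {\bf 35}, 567 (1982).
\bibitem{chandra} S. Chandrasekhar, {\it Radiative Transfer}
(Clarendon, Oxford, 1950).
\bibitem{hlp} G. H. Hardy, J. E. Littlewood, and G. P\'olya,
{\it Inequalities} (Cambridge University Press, 1934), Chap. IX.
\bibitem{manakov} S. V. Manakov {\it et al.}, Phys. Lett. A {\bf 63},
205 (1977).
\end{thebibliography}

\end{document}
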